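# A short proof of Bahmanpour's theorems on cofinite modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of a commutative Noetherian ring $R$. Bahmanpour proved that the $I$-cofinite modules form an abelian category if every minimal prime $\mathfrak p$ satisfies $\operatorname{cd}(I,R/\mathfrak p)\le1$ or $\dim R/(I+\mathfrak p)\le 1$. We give a short proof from textbook facts, by showing that under this hypothesis $\operatorname{Hom}$ and $\operatorname{Ext}^1$ detect cofiniteness. We also prove the other two principal theorems of his paper.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring and $I$ is an ideal. *Finite* means finitely generated, and *torsion* means $I$-torsion, that is, supported in $V(I)$. Write
$$E^i(L)=\operatorname{Ext}^i_R(R/I,L),\qquad \operatorname{cd}(I,L)=\sup\{i: H^i_I(L)\neq0\}.$$
Thus $E^0(L)=(0:_LI)$. The empty supremum and the dimension of the zero ring are $-\infty$. Following Hartshorne [H], a torsion module $L$ is *cofinite* if every $E^i(L)$ is finite.

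Consider the following two conditions, of which the second is weaker.

* **(H)** For every minimal prime $\mathfrak p$ of $R$, either $\operatorname{cd}(I,R/\mathfrak p)\le1$ or $\dim R/(I+\mathfrak p)\le1$.
* **(H′)** For every minimal prime $\mathfrak p$ of $R$, either $H^i_I(R/\mathfrak p)$ is Artinian for all $i\ge2$, or $\dim R/(I+\mathfrak p)\le1$.

In the notation of [B1], the hypothesis $\operatorname{mAss}R=\mathfrak A\cup\mathfrak B\cup\mathfrak D$ gives (H), and $\operatorname{mAss}R=\mathfrak A\cup\mathfrak B\cup\mathfrak C\cup\mathfrak D$ gives (H′), directly from the definitions. The main theorem is the following.

**Theorem 1** [B1, Theorem 2.5]. *Under (H), the kernel, image and cokernel of every homomorphism of cofinite modules are cofinite. Hence the cofinite modules form an abelian subcategory of the category of $R$-modules.*

It has two companions.

**Theorem 2** [B1, Theorem 3.8]. *Under (H′), $H^i_I(M)$ is cofinite for all finite $M$ and all $i$.*

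**Theorem 3** [B1, Theorem 4.5]. *Let $R$ be complete local and $I$ proper. Suppose that $H^i_I(N)$ is cofinite for all finite $N$ and all $i$. Then every finite $M\ne0$ satisfies*
$$\operatorname{cd}(I,M)=\max\{\operatorname{ht}\,(I+\mathfrak p)/\mathfrak p:\ \mathfrak p\text{ minimal in }\operatorname{Supp}M\}.$$

### Previous work

For $\dim R/I\le1$, Theorem 1 is due to Melkersson [M2] and Bahmanpour, Naghipour and Sedghi [BNS], after work of Hartshorne, Delfino–Marley and Kawasaki. They show that in this case a torsion module with finite $E^0$ and $E^1$ is cofinite.

For $\operatorname{cd}(I,R)\le1$, it is due to Pirmohammadi, Ahmadi Amoli and Bahmanpour [PAB] over local rings. Divaani-Aazar, Faridian and Tousi [DFT1] proved it for all Noetherian rings using local homology.

The simplest proof of the full theorem that I know is the original one. It takes both special cases as input and joins them by the snake lemma. To do so it also needs:

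* a cofiniteness theorem for $\operatorname{Ext}^i_R(N,M)$, proved by two inductions on arithmetic rank;
* the change-of-rings theorem of [DM];
* a comparison of Tor over $R$ and over a quotient ring;
* the Tor criterion of [DFT2], which again rests on local homology.

The sequel [B2] extends Theorem 1 to (H′), using Theorem 1 as a lemma. The later work [YS] on complexes also treats the case $\operatorname{cd}\le1$ through Tor and local homology.

### What is new

Call a module $L$ *admissible* if it is torsion and $E^0(L)$ and $E^1(L)$ are finite. We prove the following statement, from which Theorem 1 follows at once.

**Criterion.** *Under (H), every admissible module is cofinite.*

There are two simplifications. First, the case of cohomological dimension one follows by applying the definition of local cohomology to a direct product of copies of $L$ (Lemma 1). This removes Tor, local homology and change of rings. Second, a counterexample with maximal annihilator has prime annihilator. It therefore lives on a single component of $\operatorname{Spec}R$, and the two cases never have to be joined.

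Section 2 is the entire proof of Theorem 1. It assumes no earlier result on cofinite modules, not even the two special cases. Sections 3 and 4 prove Theorems 2 and 3, and recover the main theorem of [B2] on the way.

The contribution claimed here is the proof. I have not seen Lemma 1 or the Criterion stated elsewhere, but I have not consulted the full texts of the later papers [B4, B5] on Hartshorne's questions.

## 2. Proof of the main theorem

We use two textbook facts.

**(S1)** *If $\operatorname{cd}(I,R/\mathfrak a)\le c$, then $\operatorname{cd}(I,N)\le c$ for every module $N$ killed by $\mathfrak a$.*

Indeed, $H^i_I$ commutes with direct sums and is the zero functor for large $i$. Use descending induction on $i>c$ and an exact sequence $0\to N'\to F\to N\to0$ with $F$ free over $R/\mathfrak a$.

**(S2)** *A torsion module $L$ with $E^0(L)$ of finite length is Artinian.*

Indeed, $L$ is an essential extension of $E^0(L)$. It therefore embeds in a finite direct sum of injective hulls of simple modules, and these are Artinian [Mat, §18].

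We also use four familiar consequences of the long exact sequence of Ext. For (c) and (d), compare [M1, Corollaries 3.4 and 2.5].

**(a)** *If two terms of a short exact sequence are cofinite, so is the third. The quotient of an admissible module by a cofinite submodule is admissible.*

**(b)** *Let $f\colon L\to N$ be a homomorphism. If $E^0(L)$, $E^1(L)$ and $E^0(N)$ are finite, so are $E^0(\ker f)$ and $E^1(\ker f)$.*

Use the inclusions $E^0(\ker f)\subseteq E^0(L)$ and $E^0(\operatorname{im}f)\subseteq E^0(N)$, and the exact sequence $E^0(\operatorname{im}f)\to E^1(\ker f)\to E^1(L)$.

**(c)** *If $L$ is torsion, $x\in I$, and both $(0:_Lx)$ and $L/xL$ are cofinite, then $L$ is cofinite.*

The maps $E^i(L)\to E^i(xL)\to E^i(L)$ induced by $L\xrightarrow{x}xL\subseteq L$ both have finite kernel. Their composite is multiplication by $x$, which is zero. So $E^i(L)$ is finite.

**(d)** *If $E^i(L)$ is finite for all $i\le s$, then $\operatorname{Ext}^s_R(N,L)$ is finite for every finite $N$ killed by a power of $I$.*

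Filtering $N$ by the submodules $I^jN$, we may assume $IN=0$. Choose an exact sequence $0\to N'\to(R/I)^r\to N\to0$. Then use induction on $s$ and the exact sequence $\operatorname{Ext}^{s-1}_R(N',L)\to\operatorname{Ext}^s_R(N,L)\to E^s(L)^r$.

**Lemma 1.** *An admissible module $L$ killed by an ideal $\mathfrak a$ with $\operatorname{cd}(I,R/\mathfrak a)\le1$ is cofinite.*

*Proof.* Let $s\ge2$, and assume inductively that $E^i(L)$ is finite for $i<s$. Let $\Lambda$ be the underlying set of $E^s(L)$. The direct product $L^\Lambda$ need not be torsion, but it is killed by $\mathfrak a$. Since Ext commutes with products in its second variable, (S1) gives
$$\varinjlim_n\big(\operatorname{Ext}^s_R(R/I^n,L)^\Lambda\big)=H^s_I(L^\Lambda)=0 .$$
Hence the element $(\lambda)_{\lambda\in\Lambda}$ of the first term $E^s(L)^\Lambda$ becomes zero at some stage $n$. This says that the whole map $E^s(L)\to\operatorname{Ext}^s_R(R/I^n,L)$ is zero. Therefore $E^s(L)$ is a quotient of $\operatorname{Ext}^{s-1}_R(I/I^n,L)$, which is finite by (d). ∎

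The next lemma is due to Melkersson [M1, Proposition 4.1].

**Lemma 2.** *A torsion module $L$ with $E^0(L)$ of finite length is cofinite.*

*Proof.* Otherwise choose a counterexample $L$ whose annihilator is maximal among the annihilators of counterexamples. By (S2) we may replace $L$ by a minimal non-cofinite submodule. This is again a counterexample, with the same annihilator.

There is $x\in I$ with $xL\ne0$, since otherwise $L=E^0(L)$ would be finite, hence cofinite. The module $(0:_Lx)$ has strictly larger annihilator than $L$, so it is cofinite. By (a), $xL\cong L/(0:_Lx)$ is not cofinite, so $xL=L$ by minimality. Now (c) shows that $L$ is cofinite, a contradiction. ∎

**Proof of the Criterion.** Suppose it fails. Among the admissible modules that are not cofinite, choose $L$ with $\mathfrak p=\operatorname{Ann}L$ maximal.

Let $x\notin\mathfrak p$. The module $(0:_Lx)$ is admissible by (b) and has strictly larger annihilator than $L$, so it is cofinite. By (a), $xL\cong L/(0:_Lx)$ is admissible and not cofinite. Maximality gives $\operatorname{Ann}(xL)=\mathfrak p$. As this holds for every $x\notin\mathfrak p$, the ideal $\mathfrak p$ is prime.

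Choose a minimal prime $\mathfrak p_0\subseteq\mathfrak p$. Lemma 1 excludes $\operatorname{cd}(I,R/\mathfrak p_0)\le1$. So (H) gives
$$\dim R/(I+\mathfrak p)\le1 .$$

Since $L$ is not finite, $IL\neq0$. Fix $x\in I\setminus\mathfrak p$. For each of the finitely many primes $\mathfrak q$ minimal over $I+\mathfrak p$, the module $E^0(L)_{\mathfrak q}$ has finite length, so $L_{\mathfrak q}$ is Artinian over $R_\mathfrak q$ by (S2). Choose $n$ with $x^nL_{\mathfrak q}=x^{n+1}L_{\mathfrak q}$ for all these $\mathfrak q$. Replace $L$ by $x^nL$, which we have seen is a counterexample with the same annihilator.

Now $L/xL$ is supported in $V(I+\mathfrak p)$ and vanishes at all the primes $\mathfrak q$. Its support therefore consists of maximal ideals. Since $L$ and $xL$ are admissible, the exact sequence
$$E^0(L)\to E^0(L/xL)\to E^1(xL)$$
shows that $E^0(L/xL)$ is finite, hence of finite length. By Lemma 2, $L/xL$ is cofinite. So is $(0:_Lx)$, because $x\notin\mathfrak p$. By (c), $L$ is cofinite, a contradiction. ∎

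**Proof of Theorem 1.** The kernel of a homomorphism of cofinite modules is admissible by (b), hence cofinite by the Criterion. The image and cokernel are then cofinite by (a). ∎

*Attribution.* Passing to $(0:_Lx)$ and using the Artinian property at generic points is the strategy of the known dimension-one case [M2, BNS]. I recall the device of a counterexample with maximal annihilator from Melkersson's work. Using a direct product to make a pointwise statement uniform is a standard device in module theory.

## 3. Proof of Theorem 2

We show that $I$-adic completion turns (H′) into (H), so that the Criterion applies. From here on we also use the Čech complex, flat base change, Grothendieck's vanishing and non-vanishing theorems and local duality [BS], as well as Cohen's structure theorem [Mat].

The next lemma is a variant, for rings that need not be local, of the result of Bahmanpour quoted in [B1, Lemma 3.3].

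**Lemma 3.** *Let $R$ be an $I$-adically complete domain. Put $c=\operatorname{cd}(I,R)$ and $H=H^c_I(R)$. If $(0:_HI)$ has finite length, then $\dim R/I=0$.*

*Proof.* Let $D=\operatorname{Hom}_R(-,W)$, where $W$ is the direct sum of the injective hulls of the $R/\mathfrak m$ over all maximal ideals $\mathfrak m$. This functor is exact and preserves lengths and annihilators.

Elements of $I^nD(H)$ vanish on $(0:_HI^n)$, so $D(H)$ is $I$-adically separated. Also $D(H)/ID(H)\cong D(0:_HI)$ has finite length. Over an $I$-adically complete ring, a separated module that is finite modulo $I$ is finite [Mat, Theorem 8.4]. Thus $D(H)$ is finite.

Put $\mathfrak b=\operatorname{Ann}H=\operatorname{Ann}D(H)$. Then $V(I+\mathfrak b)=\operatorname{Supp}D(H)/ID(H)$, so $R/(I+\mathfrak b)$ is Artinian. It remains to prove that $\mathfrak b=0$.

The ring $R/\mathfrak b^2$ is $I$-adically complete and Artinian modulo $I$, so it is a finite product of complete local rings. Choose $\mathfrak m\in\operatorname{Supp}H$ and let $S=(R/\mathfrak b^2)_{\mathfrak m}$ be the corresponding factor. The ideal $IS$ is $\mathfrak mS$-primary. By (S1), $H^i_I=0$ for $i>c$, and $H^c_I$ is right exact. Hence $H^i_{\mathfrak m}(S)=0$ for $i>c$, while
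$$H^c_{\mathfrak m}(S)=(H/\mathfrak b^2H)_{\mathfrak m}=H_{\mathfrak m}\ne0 .$$
So $\dim S=c$, and $\mathfrak b$ kills $H^c_{\mathfrak m}(S)$.

Write $S$ as a quotient of a complete regular local ring $T$ of dimension $c+h$. Choose $P\in\operatorname{Supp}_TS$ with $\dim T/P=c$. By local duality, $\operatorname{Ext}^h_T(S,T)$ is the Matlis dual of $H^c_{\mathfrak m}(S)$, so $\mathfrak b$ kills it. Since $T_P$ is regular of dimension $h$, the localization $\operatorname{Ext}^h_{T_P}(S_P,T_P)$ is the Matlis dual of the finite length module $S_P$. It is therefore faithful over $S_P$, and $\mathfrak bS_P=0$.

For the prime $\mathfrak p\supseteq\mathfrak b$ of $R$ corresponding to $P$, this says that $\mathfrak bR_{\mathfrak p}=\mathfrak b^2R_{\mathfrak p}$. Nakayama's lemma gives $\mathfrak bR_{\mathfrak p}=0$. Since $R$ is a domain, $\mathfrak b=0$. ∎

**Lemma 4.** *If $(R,I)$ satisfies (H′), then its $I$-adic completion $(\widehat R,I\widehat R)$ satisfies (H).*

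*Proof.* Let $P$ be a minimal prime of $\widehat R$ and put $S=\widehat R/P$. Choose a minimal prime $\mathfrak p$ of $R$ with $\mathfrak p\widehat R\subseteq P$. As $S/IS$ is a quotient of $R/(I+\mathfrak p)$, we are done if $\dim R/(I+\mathfrak p)\le1$.

Otherwise $H^i_I(\widehat R/\mathfrak p\widehat R)\cong H^i_I(R/\mathfrak p)$ is Artinian for all $i\ge2$. The descending induction of (S1), with finite free modules, gives the same property for every finite $\widehat R/\mathfrak p\widehat R$-module, and in particular for $S$. We may assume $c=\operatorname{cd}(I,S)\ge2$. Put $H=H^c_I(S)$. By Lemma 3 it suffices to show that $(0:_HI)$ has finite length.

Take nonzero generators $x_1,\dots,x_r$ of $IS$ and form the Čech complex
$$C:\qquad \bigoplus_i S_{x_i}\to\bigoplus_{i<j}S_{x_ix_j}\to\cdots\to S_{x_1\cdots x_r},$$
starting in degree $0$. Then $B=H^0(C)=\bigcap_iS_{x_i}$ is a ring, and $C$ is a complex of $B$-modules. For $j\ge1$, the module $H^j(C)=H^{j+1}_I(S)$ is Artinian over $S$. Note that $H=H^{c-1}(C)$ is a $B$-module.

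Consider the class of $S$-modules $N$ for which every $\operatorname{Tor}^S_i(S/IS,N)$ is Artinian. If two terms of a short exact sequence lie in this class, so does the third. The class contains all Artinian modules. It also contains the terms of $C$, for which these Tor modules vanish. Working from the right end of $C$, we find that it contains all the modules of boundaries and cycles, and finally $B$.

Thus $B/IB$ is an Artinian $S$-module, and so is its submodule $S/(IB\cap S)$. The Artinian $S$-module $(0:_HI)$ is killed by $IB$. It is therefore a module over the Artinian ring $S/(IB\cap S)$, and has finite length. ∎

The finiteness of $(0:_HI)$ just proved is a case of [B3, Theorem 4.9]. I recall the use of the ideal transform $B$ from that paper.

**Corollary.** *The Criterion and Theorem 1 hold under (H′).*

*Proof.* A torsion module $L$ is naturally an $\widehat R$-module, with $L\otimes_R\widehat R=L$. Flat base change identifies $\operatorname{Ext}^i_{\widehat R}(\widehat R/I\widehat R,L)$ with $E^i(L)$, as modules over $\widehat R/I\widehat R=R/I$. So admissibility and cofiniteness mean the same over $R$ and over $\widehat R$. Apply Lemma 4 and the Criterion. Theorem 1 follows as before. ∎

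**Proof of Theorem 2.** We show by induction on $i$ that $H^i_I(M)$ is cofinite for every module $M$ with all $E^j(M)$ finite.

Put $\overline M=M/\Gamma_I(M)$. Since $E^0(\overline M)=0$, the module $\Gamma_I(M)$ is admissible by (b), hence cofinite by the Corollary. This settles $i=0$ and shows that all $E^j(\overline M)$ are finite.

Let $J$ be the injective hull of $\overline M$. Then $\Gamma_I(J)=0$, so
$$E^j(J/\overline M)\cong E^{j+1}(\overline M)\quad(j\ge0),\qquad H^i_I(M)\cong H^{i-1}_I(J/\overline M)\quad(i\ge1).$$
Apply the inductive hypothesis to $J/\overline M$. ∎

## 4. Proof of Theorem 3

We follow the idea of [B1, Proposition 4.3], enlarging $I$ one element at a time. It turns out that only the top local cohomology module has to be tracked.

**Lemma 5.** *Let $(R,\mathfrak m)$ be complete local, $I$ proper, and $S=R/\mathfrak p$ with $\mathfrak p$ prime. Put $c=\operatorname{cd}(I,S)$. If the $R$-module $H=H^c_I(S)$ is $I$-cofinite, then $c\le\operatorname{ht}IS$.*

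*Proof.* Put $d=\dim S$. Since $S$ is a complete local domain, the claim is equivalent to $\dim S/IS\le d-c$. We prove this for all $I$ by descending induction on $c\le d$.

If $H$ is supported at $\mathfrak m$, then $(0:_HI)$ has finite length, and Lemma 3 gives $\dim S/IS=0$.

Otherwise $N=H/\Gamma_{\mathfrak m}(H)$ is nonzero. It is cofinite by (a), because $\Gamma_{\mathfrak m}(H)$ is cofinite by Lemma 2. The nonzero finite module $E^0(N)$ has no $\mathfrak m$-torsion, so some $y\in\mathfrak m$ is a nonzerodivisor on it. Then $y$ is a nonzerodivisor on its essential extension $N$. Moreover $N_y\ne N$, since otherwise $y$ would act bijectively on $E^0(N)$, contrary to Nakayama's lemma.

Put $J=I+Ry$. The standard exact sequence [BS, Proposition 8.1.2]
$$\cdots\to H^i_J(S)\to H^i_I(S)\to H^i_I(S)_y\to H^{i+1}_J(S)\to\cdots$$
gives $H^{c+1}_J(S)=N_y/N\neq0$ and $\operatorname{cd}(J,S)=c+1$. In particular, this case cannot occur when $c=d$.

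On $\operatorname{Ext}^i_R(R/J,N_y)$ the element $y$ acts both bijectively and as zero, so these modules vanish. Hence
$$\operatorname{Ext}^i_R(R/J,N_y/N)\cong\operatorname{Ext}^{i+1}_R(R/J,N),$$
which is finite by (d). So $H^{c+1}_J(S)$ is $J$-cofinite. By induction,
$$\dim S/IS\le\dim S/JS+1\le d-c. \qquad ∎$$

**Proof of Theorem 3.** Let $h$ be the stated maximum. By Lemma 5, $\operatorname{cd}(I,R/\mathfrak p)\le h$ for each minimal prime $\mathfrak p$ of $M$. Any finite module $N$ with $\operatorname{Supp}N\subseteq\operatorname{Supp}M$ has a finite filtration in which each factor is killed by one of these primes. So $\operatorname{cd}(I,N)\le h$ by (S1). In particular, $\operatorname{cd}(I,M)\le h$.

Choose $\mathfrak p$ attaining the maximum, and a prime $\mathfrak q$ minimal over $I+\mathfrak p$ with $\operatorname{ht}\mathfrak q/\mathfrak p=h$. Since $H^{h+1}_I(\mathfrak pM)=0$, the map $H^h_I(M)\to H^h_I(M/\mathfrak pM)$ is onto. As $\operatorname{Supp}M/\mathfrak pM=V(\mathfrak p)$, Grothendieck's non-vanishing theorem gives
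$$H^h_I(M/\mathfrak pM)_{\mathfrak q}=H^h_{\mathfrak qR_{\mathfrak q}}\big((M/\mathfrak pM)_{\mathfrak q}\big)\ne0 .$$
Hence $\operatorname{cd}(I,M)=h$. ∎
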